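\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diss}{diss}
\DeclareMathOperator{\diam}{diam}

\title{Dynamic Independent Set of Disks:\\ A $(4+\epsilon)$-Approximation in Polylogarithmic Worst-Case Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum independent set problem for disks of arbitrary radii that are inserted and deleted over time. We maintain a $(4+\epsilon)$-approximate solution explicitly, with a constant number of changes per update. The worst-case update time is polylogarithmic with high probability, or $O(n^\delta)$ for any $\delta>0$ deterministically. The best previous ratio with sublinear update time was $5+\epsilon$, due to Cardinal, Iacono and Koumoutsos, with update time $\tilde O(n^{3/4})$.

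The main step is structural. Almost a quarter of an optimal solution can be chosen so that each chosen disk depends on at most one exact geometric test. We then show that such disks can be replaced by the answers to $O(\OPT)$ fast queries.
\end{abstract}

\section{Introduction}

For dynamic geometric optimization problems, fast updates have often come at the price of a worse approximation ratio. Independent set of disks is an example: a small ratio is known with polynomial update time, and an unspecified constant with polylogarithmic amortized time. This paper improves the small ratio and achieves it in polylogarithmic worst-case time.

\paragraph{Static Geometric Independent Set.}
Given a set of disks, we look for a largest subset of pairwise disjoint ones. The problem has a PTAS~\cite{Chan03,EJS05}, but no efficient PTAS unless $\mathsf{FPT}=\mathsf{W}[1]$~\cite{Marx05}. Picking disks greedily from small to large gives ratio $5$~\cite{MBHRR95,EKNS00}. For unit disks, da Fonseca, Pereira de S\'a and de Figueiredo~\cite{FSF} obtain ratio $4+\epsilon$ in linear time, even with weights, using coresets and the four color theorem.

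\paragraph{Dynamic Geometric Independent Set.}
Here the set $S$ of disks changes by single insertions and deletions. After each of them the algorithm must report the changes to its independent set.

\paragraph{Previous Work.}
Henzinger, Neumann and Wiese~\cite{HNW20} and Bhore et al.~\cite{BCIK20} treated intervals and hypercubes. Cardinal, Iacono and Koumoutsos~\cite{CIK21} obtained sublinear worst-case update times for many classes of fat objects, with $O(1)$ changes per update. For disks, their main theorem gives ratio $5+\epsilon$ in deterministic time $\tilde O(n^{3/4})$.

Bhore, N\"ollenburg, T\'oth and Wulms~\cite{BNTW24} reached polylogarithmic expected amortized time for disks. Bhore and Chan~\cite{BC25b} simplified and accelerated this result, and in~\cite{BC25a} they obtained amortized time $O(n^\delta)$ for general fat objects. These three papers state the ratio as $O(1)$. To our knowledge, $5+\epsilon$ has remained the best ratio for disks with any sublinear update time.

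\subsection{Our results}

\begin{theorem}\label{t:main}
For every fixed $\epsilon>0$, a $(4+\epsilon)$-approximate maximum independent set of at most $n$ disks in the plane can be maintained explicitly under insertions and deletions, with $O(1)$ changes per update, by
\begin{itemize}
\item a Las Vegas data structure in which every update takes $O(\log^{c}n)$ time with high probability, for an absolute constant $c$;
\item a deterministic data structure with worst-case update time $O(n^\delta)$, for any fixed $\delta>0$.
\end{itemize}
\end{theorem}

Both versions improve the disk case of the main theorem of~\cite{CIK21} in ratio and in time. Randomness affects only the running time, and the updates may be chosen adaptively. Inserting the disks one by one also gives a static $(4+\epsilon)$-approximation for arbitrary radii in near-linear time.

We do not know whether $4$ is the best ratio possible in polylogarithmic time, nor whether the first version can be derandomized. The theorem concerns disks only, and its constants are exponential in a polynomial of $1/\epsilon$.

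\subsection{Notation and preliminaries}

\paragraph{Notation.}
Disks are closed. A disk $D$ has center $z_D$ and radius $r_D>0$, and $aD$ is the concentric disk of radius $ar_D$. Disks are compared by radius, with a fixed rule for ties. $\OPT$ is the size of a maximum independent set of $S$, and $n$ is an upper bound on $|S|$ known in advance. A set \emph{lies within $t$} of $A$ if each of its points has distance at most $t$ from $A$.

We assume that $\epsilon$ is below a small absolute constant and put
\[
q=\lceil1/\epsilon\rceil,\qquad \theta=q^{-2},\qquad K=\theta^{-2q},\qquad \zeta=1/(c_0K^2),
\]
where $c_0$ is a large absolute integer. Constants hidden in expressions that involve $\epsilon$, $\theta$ or $\zeta$ are absolute. All others may depend on $\epsilon$. Two disjoint disks $C,D$ are \emph{close} if $\dist(C,D)\le4\theta\min(r_C,r_D)$.

\paragraph{Comment on the model.}
We use the real RAM with the customary constant-time quadtree operations: finding the cell of about a given size that contains a given point, and comparing two cells in post-order. They are needed only for Lemma~\ref{l:pierce}. The structure of~\cite{CIK21} does not use them; see~\cite{BCHR26} for a discussion of this assumption.

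\begin{fact}\label{f:three}
If three disjoint disks have distance at most $t$ from a common point, the smallest has radius at most $7t$.
\end{fact}
\begin{proof}
Otherwise they contain disjoint disks of radius $7t$ with centers at distance at most $8t$ from the point. Two of these centers subtend an angle of at most $120^\circ$ there, so their distance is at most $8\sqrt3\,t<14t$, a contradiction.
\end{proof}

\section{Overview}

We follow the two-level plan of~\cite{CIK21}. A \emph{$\beta$-DISQS} (dynamic independent set query structure) with running time $u$ performs updates in worst-case time $u$. When queried, it returns an independent set of size at least $\beta\OPT$ in time $u(\OPT+1)$.

\paragraph{Section~\ref{s:deam}: Worst-case update time.}
A DISQS yields an explicit solution with almost the same ratio and $O(1)$ changes per update.

\paragraph{Section~\ref{s:struct}: A structured solution.}
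Among disjoint disks, closeness is essentially a planar graph, which suggests keeping one of four color classes. This is not enough when radii vary. A large disk may pass by tiny disks at two different places, and we have no fast query for a disk that avoids both. Such disks can make up a constant fraction of the optimum. We discard them and recover the whole loss by allowing some \emph{pairs} of close disks into the color classes.

\paragraph{Section~\ref{s:search}: Searching structures.}
We show how to find a disk that avoids one obstacle, and how to keep representatives of all close pairs, with worst-case time bounds.

\paragraph{Section~\ref{s:disqs}: A DISQS for disks.}
A query collects a pool of $O(\OPT)$ disks. We prove that the pool contains disjoint replacements for almost all of the structured solution, and we run a static algorithm on the pool.

\section{Deamortization}\label{s:deam}

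We use the MIX algorithm of Cardinal, Iacono and Koumoutsos.

\begin{lemma}[{\cite[Section 5]{CIK21}}]\label{l:mix}
Let $A,B$ be independent sets of disks and $m=|A|+|B|$. In time $O(m\log m)$ one can compute a sequence of at most $m$ single insertions and deletions that turns $A$ into $B$, such that all intermediate sets are independent and have size at least $\min(|A|,|B|)-O(\sqrt m\log m)$.
\end{lemma}

The next lemma is a version of their deamortization theorem without an additive error.

\begin{lemma}\label{l:deam}
Given a $(1/4-\epsilon)$-DISQS with running time $u\ge\log n$, one can maintain an independent set of size at least $(1/4-O(\epsilon))\OPT$ with worst-case update time $O(u)$ and $O(1)$ changes per update.
\end{lemma}
\begin{proof}
We work in rounds. At the start of a round, the DISQS is up to date and the current solution $I$ has size $k\ge(1/4-3\epsilon)\OPT$. In particular $\OPT\le5k$.

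If $k$ is below a large constant, the round has one update. We perform it and replace $I$ by the answer to a query.

Otherwise the round has $\lfloor\epsilon k\rfloor$ updates, which we place in a queue. In the first half of the round we query the DISQS and apply Lemma~\ref{l:mix} to $I$ and the answer $I'$. In the second half we execute the resulting sequence and feed the queued updates to the DISQS. A deleted disk leaves the solution at once and is not added later. The work is $O(ku)$ and there are $O(k)$ changes, both spread evenly over the round.

Let $\OPT_0$ be the optimum at the start. During the round $\OPT\le(1+\epsilon)\OPT_0$, and the solution has size at least $\min(k,|I'|)-2\epsilon k$. At the end its size is at least $|I'|-\epsilon k\ge(1/4-2\epsilon)\OPT_0\ge(1/4-3\epsilon)\OPT$.
\end{proof}

\section{A structured solution}\label{s:struct}

Nothing in this section has to be computed. It is used only in the analysis.

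\subsection{Two lemmas on planar graphs}

A vertex set is \emph{sparse} if it induces a subgraph of maximum degree at most one. Let $\diss(G)$ be the largest size of a sparse set in $G$. The inequality below follows the argument of Caro and Hansberg~\cite{CH13}. We also need its equality case.

\begin{lemma}\label{l:diss}
A planar graph $G$ with $m\ge1$ vertices and $e$ edges has $\diss(G)\ge m/2-e/12$, with equality only for disjoint unions of octahedra. Hence $\diss(G)\ge(m+2)/4$, with equality only for the octahedron.
\end{lemma}
\begin{proof}
Put $L_t=\frac{2m}{t+1}-\frac{e}{t(t+1)}$. We show $\diss\ge L_t$ for all graphs by induction on $t$. Deleting a vertex of degree $2t$ preserves $L_t$, and deleting one of larger degree increases it. So we may assume that all degrees are below $2t$. A partition into $t$ classes with fewest edges inside the classes then consists of sparse sets~\cite{Lov66}, so $\diss\ge m/t$. This settles $t=1$. For $t\ge2$, use
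\begin{equation}\label{e:L}
L_t=\tfrac{t-1}{t+1}L_{t-1}+\tfrac2{t+1}\cdot\tfrac mt .
\end{equation}
The bound in the lemma is $L_3$.

\textit{Equality.} Suppose a graph has degrees below $2t$ and $\diss=L_t$, with $t\ge2$. By~\eqref{e:L}, $\diss=L_{t-1}=m/t$. The second equality says that the average degree is $2(t-1)$. The first excludes degrees above $2(t-1)$. So the graph is $2(t-1)$-regular.

Now let $\diss(G)=L_3(G)$, and delete vertices of degree at least six until none remains. By the above, the remaining graph $R$ is $4$-regular, with $\diss(G)=\diss(R)=L_2(R)$. Let $I$ be any maximal independent set of $R$. Then $R-I$ has degrees at most three and $L_2(R-I)=L_2(R)$. So $R-I$ is $2$-regular, and $\diss(R-I)=\diss(R)$ is half its number of vertices. A $k$-cycle has $\diss=\lfloor2k/3\rfloor$, so $R-I$ consists of $4$-cycles.

Every vertex outside $I$ has exactly two neighbors in $I$. As $I$ was arbitrary, no vertex of $R$ has three pairwise nonadjacent neighbors. Let $v\in I$. If every $4$-cycle had an edge with neither end adjacent to $v$, these edges and $v$ would form a sparse set larger than $\diss(R)$. Thus $v$ is adjacent to two opposite vertices of some cycle, and then all four of its neighbors lie on that cycle. Hence $R$ is a disjoint union of octahedra.

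If some vertex $v$ of $G$ was deleted, then by planarity its neighbors in each octahedron lie on one face. An edge from each opposite face, together with $v$, would again give too large a sparse set. So $G=R$.

The last claim follows from $e\le3m-6$ for $m\ge3$, and is immediate for $m\le2$.
\end{proof}

\begin{lemma}\label{l:gain}
Consider a planar graph on $W\cup\{h_1,h_2\}$ in which $h_1,h_2\notin W$ are adjacent and $m=|W|\ge2$. Let $N_i$ be the set of neighbors of $h_i$ in $W$. Put $\beta=\diss(W)$ and $x_i=\max\{\diss(W\setminus N_i),\beta-1\}$. Then $2\beta+x_1+x_2\ge m+2$.
\end{lemma}
\begin{proof}
This is clear if $4\beta\ge m+4$. By Lemma~\ref{l:diss} two cases remain. Note that $\beta\ge2$.

If $m=4\beta-2$, then $W$ is an octahedron. By planarity $|N_i|\le3$, so $x_1=x_2=2$.

If $m=4\beta-3$, it suffices to find $i$ with $x_i\ge\beta$. Suppose $|N_i|\le3$. Then $\diss(W\setminus N_i)>(m-1)/4=\beta-1$, unless $|N_i|=3$ and $W\setminus N_i$ is an octahedron. In that case $m=9$ and $\beta=3$. The connected set $N_i\cup\{h_i\}$ lies in one face of the octahedron, so two vertices of $N_i$ and two of the opposite face form a sparse set of size four, a contradiction.

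Finally suppose $|N_1|,|N_2|\ge4$. Then $W$ spans $e\le3(m+2)-6-9=3m-9$ edges, so $m/2-e/12\ge\beta$. By Lemma~\ref{l:diss}, $W$ is a disjoint union of octahedra. This is impossible because $m$ is odd.
\end{proof}

\subsection{Cleaning an optimal solution}

\begin{lemma}\label{l:planar}
From any independent set $J$ one can remove $O(\sqrt\theta)|J|$ disks so that the graph of close pairs becomes planar.
\end{lemma}
\begin{proof}
Let $A,B$ be close, with $A$ the smaller. Every ray from $z_A$ within angle $\sqrt\theta$ of the direction of $z_B$ meets $B$. Call the part of the ray between $A$ and $B$ a \emph{bridge}. Indeed, if we scale to $r_A=1$, then $B$ contains a unit disk whose center lies in that direction at a distance $d\le2+4\theta$. The ray reaches this disk after length at most $d-\sqrt{1-d^2\theta}\le1+9\theta$. So bridges have length at most $9\theta r_A$ and lie in $A^+=(1+9\theta)A$.

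By Fact~\ref{f:three}, a bridge meets no third disk larger than $A$. Likewise, if $C$ is smaller than $A$ and $C^+$ meets a bridge, then $r_C\le63\theta r_A$. Call a bridge \emph{free} if it misses $C^+$ for all $C\in J$ smaller than $A$.

Each such $C^+$ blocks an angle $O(r_C/r_A)$. So if no bridge of the pair is free, then $\sum_Cr_C/r_A=\Omega(\sqrt\theta)$, where the sum is over the disks $C$ with $r_C\le63\theta r_A$ and $\dist(C,A)\le r_A$. For a fixed $C$, each dyadic range of radii contains an absolutely bounded number of such disks $A$. Also, each $A$ is close to an absolutely bounded number of larger disks. The contributions of $C$ to all these sums therefore total $O(\theta)$. Hence only $O(\sqrt\theta)|J|$ close pairs have no free bridge, and we remove one disk from each.

Draw each remaining edge along a free bridge and two radii. Bridges of pairs with different smaller disks are disjoint by freeness. Bridges of pairs with the same smaller disk lie on different rays. So the drawing has no crossings.
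\end{proof}

\paragraph{Levels and cells.}
Start with a maximum independent set $J$ and apply Lemma~\ref{l:planar}. We then apply shifting in the manner of~\cite{EJS05,Chan03}. For $a\in\{0,\dots,q-1\}$ put $s_i=\theta^{-2a}K^i$. A disk has \emph{level} $i$ if its radius is in $[s_{i-1}/\theta,\,\theta s_i]$. A disk is without a level for at most one $a$. Choose $a$ so that this happens to at most $|J|/q$ disks, and remove them.

Take nested square grids of sides $s_i$, for all $i$ up to the highest level that occurs, with a common uniformly random shift. For a disk $D$ of level $i$, the disk $2D$ lies inside a level-$i$ cell with probability at least $1-8\theta$. This cell is the \emph{home} of $D$. Fix a shift no worse than average and remove the disks without a home.

We keep the name $J$ for what is left, so $|J|\ge(1-O(\epsilon))\OPT$. Let $G$ be its planar graph of close pairs. From now on, \emph{cell} means a home or an ancestor of a home. The cells form a forest.

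A disk $D\in J$ \emph{presses} on a cell $Z$ of level $j$ if $D$ has level above $j$ and $\dist(D,Z)\le s_j$. The disk is \emph{bad} if it presses on two cells with the same parent, and \emph{good} otherwise.

\begin{lemma}\label{l:press}
\begin{enumerate}
\item[(a)] At most two disks press on a cell, and if there are two, they are close.
\item[(b)] If $D$ has level $i$ and presses on $Z$, then $Z$ is a descendant of the home of $D$, and $D$ presses on all ancestors of $Z$ of level below $i$. The cells on which a good disk presses form a single chain.
\item[(c)] If two disks are close, then they have the same home, or the larger presses on the home of the smaller.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A disk pressing on a level-$j$ cell has radius at least $s_j/\theta$ and distance at most $2s_j$ from the center of the cell. Fact~\ref{f:three} gives the first claim. Two such disks have distance at most $4s_j$, which gives the second.

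(b) Passing to the parent cell does not increase the distance and raises the threshold. A pressed cell of level $i-1$ lies within $3s_{i-1}$ of $D$, hence in $2D$, hence in the home of $D$. Two pressed cells that are not nested would thus have distinct pressed ancestors with the same parent.

(c) Disks of equal level with different homes have disjoint doubles, so they are not close. If the levels differ and the smaller disk has level $j$, their distance is at most $4\theta^2s_j\le s_j$.
\end{proof}

\subsection{A quarter of the optimum survives}

A \emph{unit} is a good disk or a pair of close good disks. Its level and home are those of its larger disk. A cell \emph{holds} a unit if it is the home of the unit or an ancestor of that home.

\begin{lemma}\label{l:units}
There is a family $\mathcal U$ of disjoint units, with at least $|J|/4$ disks in total, such that
\begin{enumerate}
\item[(i)] disks of different units are not close;
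\item[(ii)] no disk of a pair presses on a cell that holds a unit of $\mathcal U$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the four color theorem~\cite{RSST97}, the good disks split into independent sets $X_1,\dots,X_4$ of $G$. We modify these sets once for every leaf $Z$ of the forest. They will overlap, but each stays sparse. The \emph{gain} of a modification is the increase of $\sum_i|X_i|$.

Let $W$ be the set of disks with home $Z$. They press on no cell, so they are good. By Lemma~\ref{l:press}, the only other good disks close to them are among the at most two good disks $h_1,h_2$ that press on $Z$. If both exist they are adjacent in $G$. Rename the colors for this leaf so that $h_i\in X_i$.

\paragraph{Leaves with several disks.}
If $|W|\ge2$, remove $W$ from all four sets and add a largest sparse subset of $W$ to $X_3$ and to $X_4$. For $i=1,2$, take the better of two options:
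\begin{itemize}
\item add to $X_i$ a largest sparse set among the disks of $W$ that are not close to $h_i$;
\item remove $h_i$ from $X_i$ and add a largest sparse subset of $W$.
\end{itemize}
The gain is at least $2$ by Lemma~\ref{l:gain}. A missing $h_i$ is treated as a vertex with no neighbors in $W$.

\paragraph{Leaves with one disk.}
Let $W=\{C\}$. If at most one good disk is close to $C$, put $C$ into three of the sets and gain $2$.

Otherwise $C$ is close to both $h_1$ and $h_2$. Let $Y$ be the lowest proper ancestor of $Z$ that has several children or is the home of a good disk. It exists, since the home of $h_1$ qualifies. Let $Z'$ be the child of $Y$ that contains $Z$. Both $h_1$ and $h_2$ press on $Z'$. The subtree of $Z'$ is a path, and $C$ is the only good disk with a home in it. There are three cases.
\begin{enumerate}
\item $Y$ has several children. Put $C$ into $X_3$ and $X_4$, which gains $1$, and call the leaf \emph{special}.
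\item $Y$ has one child and is the home of some $h_i$. Put $C$ into $X_3$, $X_4$ and $X_i$, which gains $2$. In $X_i$ it forms a pair with $h_i$. This pair satisfies (ii), because $h_i$ presses only on the cells from $Z'$ down to $Z$.
\item $Y$ has one child, and $h_1,h_2$ have higher levels than $Y$. Then both press on $Y$. No third disk presses on $Z'$, so the good disks with home $Y$ press on no cell. Add them to $W$. Still no good disk outside $W$ other than $h_1,h_2$ is close to $W$, and now $|W|\ge2$. We proceed as for leaves with several disks and gain $2$.
\end{enumerate}

The modifications do not interfere with each other. The sets $W$ are disjoint and not adjacent in $G$, their disks press on no cell, and a good disk presses on at most one leaf. Apart from case 2, pairs arise only inside a set $W$, where (ii) is trivial. So the connected components of each $X_i$ are units that satisfy (i) and (ii).

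\paragraph{Counting.}
Let there be $L$ leaves, $L'$ of them special, and $b$ bad disks. At most $2L$ cells have a sibling. Each special leaf has its own such cell $Z'$, on which no bad disk presses. Every bad disk presses on at least two cells that have a sibling. By Lemma~\ref{l:press}(a), $2b\le2(2L-L')$. Therefore
\[
\sum_{i=1}^4|X_i|\ \ge\ |J|-b+2L-L'\ \ge\ |J|,
\]
and the largest $X_i$ gives $\mathcal U$.
\end{proof}

\section{Searching structures}\label{s:search}

In this section the distance from a point $x$ to a disk $D$ is the signed distance $|x-z_D|-r_D$. Ties are broken by symbolic perturbation. We use shallow cuttings in the following form.

\begin{lemma}[\cite{KMRSS20,AES99}]\label{l:cut}
Given $m\le n^2$ disks and $k\ge1$, one can compute in time $\lambda m$ a family of lists of total size at most $\lambda m$, each of size at most $\lambda k$, with the following property. For any point $x$, a list that contains the $k$ disks farthest from $x$ can be located in time $\lambda$. Here $\lambda=\log^{O(1)}n$ for a Las Vegas algorithm with expected construction time, and $\lambda=O(n^\delta)$, for any fixed $\delta>0$, for a deterministic algorithm.
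\end{lemma}

The lists are the conflict lists of a shallow cutting for the negated distance functions, whose lower envelopes have linear complexity. The randomized version is the vertical shallow cutting of Kaplan et al.~\cite{KMRSS20}. The deterministic version results from applying the constant-size shallow cuttings of Agarwal, Efrat and Sharir~\cite{AES99} recursively.

In the randomized case we interleave $O(\log n)$ independent runs and keep the first to finish. After increasing $\lambda$, the time bound then holds with high probability. If it fails, we complete the construction at once, which affects only the time of that update. This is our only use of randomness. We assume $\lambda\ge\log n$.

\subsection{Batches}

Both structures below use a worst-case form of the logarithmic method~\cite{Ov83}. Each update is a \emph{step}. A disk is \emph{registered} when it is inserted, and may be registered again while it is present. In every step we register the present disk whose latest registration is oldest. Thus every present disk has been registered within the last $n$ steps.

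For each $i$ with $1\le2^i\le n$, time is cut into intervals of $2^i$ steps. The disks registered during an interval form a \emph{batch}. If the interval ends at step $t$, the batch is prepared by step $t+2^i$, or immediately if $i=0$. It is then \emph{active} until step $t+4\cdot2^i$, and is dismantled during the next $2^i$ steps. Only $O(\log n)$ batches exist at any time.

\emph{The latest registration of every present disk belongs to an active batch.} Indeed, registrations of age at most four are covered by $i=0$, and those with age in $[2^{i+1},2^{i+2})$ are covered by $i$.

In both applications, a batch causes $\lambda^{O(1)}$ registrations per step, and is prepared and dismantled in time $\lambda^{O(1)}$ per disk. So there are $\lambda^{O(1)}$ registrations per step in total, and spreading the work evenly gives worst-case time $\lambda^{O(1)}$ per step.

\subsection{Avoidance queries}

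An \emph{attribute} of a disk is a linear form in $(z_D,r_D)$, taken from a fixed finite family that depends on $\epsilon$, or the quadtree key of Lemma~\ref{l:pierce}. An \emph{avoidance query} gives intervals for at most five attributes and, optionally, an obstacle, which is a disk or a point. Among the stored disks that satisfy the intervals and miss the obstacle, it asks for one that minimizes a specified one of these attributes.

\begin{lemma}\label{l:avoid}
Updates and avoidance queries can be supported in worst-case time $\lambda^{O(1)}$.
\end{lemma}
\begin{proof}
We adapt Chan's dynamic convex hull structure~\cite{Chan10}, spreading its reinsertions over the deletions that cause them.

\textit{Deletions only.} Let $T$ be a set of $m$ disks. We build a structure in which each deletion \emph{releases} $\lambda^{O(1)}$ disks. For a point $x$, it returns $\lambda^{O(1)}$ candidates, which include the undeleted disk farthest from $x$ unless that disk has been released.

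Let $g=\lceil\log_2m\rceil+1$, $k_i=2^{g-i}$ and $H_0=T$. For $i=1,\dots,g$, apply Lemma~\ref{l:cut} to $H_{i-1}$ and $k_i$. Let $H_i$ consist of the disks of $H_{i-1}$ that occur in at most $2\lambda g$ of these lists, and restrict the lists to $H_i$. Each stage loses at most $m/(2g)$ disks, so $|H_g|\ge m/2$. We repeat the construction on $T\setminus H_g$, which gives $O(\log m)$ layers. When a disk is deleted, each list that contains it releases its next $2\lambda$ members. The candidates for $x$ are the members of its stage-$g$ list in every layer.

Let $D$ be the undeleted disk farthest from $x$, and consider the layer in which $D\in H_g$. Let $i$ be largest such that $D$ is among the $k_i$ disks of $H_{i-1}$ farthest from $x$. If $i=g$, then $D$ is a candidate. Otherwise $k_{i+1}$ disks of $H_i$ are farther than $D$. They are all deleted, and they lie with $D$ in the stage-$i$ list of $x$. That list has at most $\lambda k_i=2\lambda k_{i+1}$ members, so $D$ has been released.

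\textit{The full structure.} For each batch and each choice of five attributes, build a five-level range tree with the above structure on every canonical subset. Use the first half of the preparation period for this. In the second half, replay the deletions made since the interval of the batch began, at a constant number per step. Later deletions are applied immediately. Whenever a present disk is released, it is registered again.

To test whether a query has a feasible disk, inspect the candidates for the center of the obstacle in the relevant canonical subsets of all active batches. Without an obstacle, use an arbitrary center. Suppose that a feasible disk exists, and let $D$ be the farthest one. Consider an active batch that contains the latest registration of $D$. This batch has not released $D$, and $D$ is the farthest undeleted disk of its canonical subset. So $D$ is a candidate. Binary search in a balanced tree of the present disks then minimizes the specified attribute.
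\end{proof}

\subsection{Representative pairs}

Partition $[-3,3]^2\times[0,1]$ into cubes of side $\zeta$. The \emph{type} of an ordered pair $(C,B)$ of disjoint disks is the cube that contains $((z_C-z_B)/r_B,\ r_C/r_B)$, if there is one. Every close pair, with $C$ the smaller disk, has a type. Given one disk of the pair and the type, the possible choices of the other disk are described by one avoidance query. The next construction is in the spirit of Eppstein's method for closest pairs~\cite{Epp95}.

\begin{lemma}\label{l:pairs}
In worst-case time $\lambda^{O(1)}$ per update, one can maintain a collection of \emph{stored} pairs of present disjoint disks, each with a type, with the following property. For every close pair $(C,B)$ in $S$, with $C$ the smaller disk, some stored pair lies within $O(\zeta r_B)$ of $C\cup B$.
\end{lemma}
\begin{proof}
We treat each type separately, with its own batches. A batch is prepared in two passes, each of which skips deleted disks. Within a pass, a disk is chosen as a partner at most once.
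\begin{enumerate}
\item In order of increasing radius, each $B$ in the batch chooses any unused present partner $C$ such that $(C,B)$ has the type.
\item Each $C$ in the batch chooses the smallest unused present partner $B$ such that $(C,B)$ has the type.
\end{enumerate}
A disk for which there is no partner chooses none. For each interval length we keep a private copy of the structure of Lemma~\ref{l:avoid} on all of $S$. Chosen partners are removed from it, and those still present are restored after the pass.

The pairs found are stored until the batch is dismantled. When a disk is deleted, we discard its pairs and register the other disk of each of them again. A disk is in at most four pairs per batch, so the time bound follows.

Let $(C,B)$ be a close pair in $S$. Consider an active batch of its type that contains the later of the latest registrations of $C$ and $B$. Both disks were present throughout its preparation. If that registration belongs to $B$, then in the first pass either $B$ found a partner, or $C$ had been taken by a disk no larger than $B$. If it belongs to $C$, then in the second pass either $B$ had been taken, or $C$ found a partner no larger than $B$.

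In all cases a pair $(C',B')$ of the same type was stored, with $B'=B$, or with $C'=C$ and $r_{B'}\le r_B$. It is still stored, since otherwise $B$ or $C$ would have been registered again.

If $B'=B$, then $C'$ lies within $3\zeta r_B$ of $C$. Otherwise write $r=r_B$ and $r'=r_{B'}$, and let $(v,\rho)$ and $(v',\rho')$ be the vectors of the two pairs. Closeness gives $|v|\le1+2\rho$, and $\rho r=\rho'r'=r_C$. Hence
\[
|z_{B'}-z_B|+r'-r\ \le\ (|v|-1)(r-r')+2\zeta r'\ \le\ 2(\rho'-\rho)r'+2\zeta r'\ \le\ 4\zeta r .
\]
So $B'$ lies within $4\zeta r$ of $B$.
\end{proof}

We also regard each present disk $D$ as a stored pair $(D,D)$ of an extra type. For each type, the second disks of the stored pairs are kept, with multiplicity, in one more structure of Lemma~\ref{l:avoid}.

\section{A DISQS for disks}\label{s:disqs}

\subsection{The query algorithm}

We begin with a piercing set, computed greedily in shifted quadtrees (compare~\cite{BNTW24,BC25b}).

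\begin{lemma}\label{l:pierce}
In time $(\OPT+1)\lambda^{O(1)}$ one can find a set $\Pi_0$ of $O(\OPT)$ points such that every disk of $S$ contains one of them.
\end{lemma}
\begin{proof}
For $\sigma\in\{-1,1\}^2$, the grids with vertex sets $2^k(\mathbb Z^2+(-1)^k\sigma/3)$, $k\in\mathbb Z$, are nested and form a quadtree. On each axis the two families of grid lines are $2^k/3$ apart. So each disk $D$ lies in the interior of a square $Q(D)$ of side in $(6r_D,12r_D]$ in one of the four quadtrees. Assign $D$ to that quadtree. Its key is the post-order position of $Q(D)$, with ties broken consistently. We treat each quadtree separately.

Let $D_1$ be the first disk. Given $D_t$, whose square has side $s$, let $D_{t+1}$ be the first later disk that has radius below $s/12$ or misses the disk circumscribed about $Q(D_t)$. Finding it takes two avoidance queries. All disks from $D_t$ up to, but excluding, $D_{t+1}$ have radius at least $s/12$ and meet that circumscribed disk. So $O(1)$ grid points pierce them. The same holds for the disks from the last $D_t$ onward.

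It remains to bound the length of the sequence. Each $D_{t+1}$ misses $Q(D_t)$, because a smaller square that comes later in post-order has its interior outside $Q(D_t)$. Containment of squares, with ties resolved by the keys, arranges the $D_t$ in a forest. If $D_{t+1}$ has exactly one child, that child is $D_t$, so $D_{t+1}$ misses all its descendants. The nodes with at most one child are therefore independent, and they are more than half of all nodes.
\end{proof}

For a finite point set $\Pi$, a \emph{net} is a superset of $\Pi$ with the following property. For all distinct $y,y'\in\Pi$, every point at distance at most $|y-y'|/\zeta$ from $y$ has distance at most $\zeta|y-y'|$ from the net. A net of size $O(|\Pi|)$ can be computed in time $O(|\Pi|\log|\Pi|)$: take a well-separated pair decomposition~\cite{CK95}, and place a constant-size grid of the appropriate scale around the representatives of each pair.

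\paragraph{The pool.}
A query collects disks in rounds $0,1,\dots,q$.

\textit{Round $0$.} Fix $p\in\Pi_0$, a type, and one of the squares of a grid of side $\zeta$ covering $[-1,1]^2$. Consider the stored pairs $(C,B)$ of that type for which $(p-z_B)/r_B$ lies in that square. Find the one with the smallest $r_B$, and call this radius $r_0$. For every $j\ge0$ with $(1+\zeta)^j\le1/\zeta$, find the one with the smallest $r_B\ge(1+\zeta)^jr_0$. Add all these pairs to the pool. We do this for all choices of $p$, type and square.

\textit{Round $t\ge1$.} Let $\Pi$ consist of $\Pi_0$ and the leftmost and rightmost points of all disks in the pool. Fix a point $x$ of a net of $\Pi$, and a vector $u$ from a fixed set of $O(1/\zeta)$ unit vectors that approximates every direction within angle $\zeta$. Consider the disks $D$ with $x\notin D$ for which $z_D-x$ makes an angle of at most $\zeta$ with $u$. Add one that minimizes $u\cdot z_D+r_D$ to the pool. We do this for all $x$ and $u$.

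Each search is an avoidance query. The pool grows by a constant factor per round, so it has $O(\OPT)$ disks and is built in time $(\OPT+1)\lambda^{O(1)}$.

\begin{lemma}\label{l:replace}
\begin{enumerate}
\item[(a)] Let $U$ be a disk or a close pair in $S$, with larger radius $r$. Round $0$ adds $|U|$ disjoint disks that lie within $O(\zeta r)$ of $U$.
\item[(b)] Let $x$ be a net point of round $t$, and let $D\in S$ satisfy $0<\dist(x,D)\le r_D/2$. Round $t$ adds a disk $D^*$ such that all $y\in D^*$ satisfy
\begin{equation}\label{e:cone}
|y-x|\le3r_D\qquad\text{and}\qquad\dist(y,D)\le\dist(x,D)+3\zeta|y-x| .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{l:pairs}, some stored pair $(C,B)$ with $r_B=O(r)$ lies within $O(\zeta r)$ of $U$. Take $p\in\Pi_0\cap B$, and the type and square of this pair. If $r_B\le r_0/\zeta$, we add a pair of the same type and square whose second disk has radius in $[r_B/(1+\zeta),r_B]$. It lies within $O(\zeta r_B)$ of $C\cup B$. Otherwise the pair with radius $r_0$ lies within $O(\zeta r_B)$ of $p$.

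(b) Choose $u$ so that $D$ is feasible, and let $D^*$ be the answer. Put $f=|z_D-x|+r_D$, and define $f^*$ likewise for $D^*$. The choice of $D^*$ gives $f^*\cos\zeta\le f$, so $f^*\le3r_D$.

Let $\Delta$ be the disk whose diameter starts at $x$, passes through $z_D$ and has length $f$. Define $\Delta^*$ likewise. Then $D^*\subseteq\Delta^*$, and $\Delta$ lies within $\dist(x,D)$ of $D$. A rotation about $x$ by at most $2\zeta$, followed by scaling about $x$ by $\cos\zeta$, maps $\Delta^*$ into $\Delta$. It moves each $y$ by at most $3\zeta|y-x|$.
\end{proof}

\subsection{Approximation ratio}

\begin{lemma}\label{l:pool}
The pool contains an independent set of size at least $(1-O(\epsilon))\OPT/4$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the family of Lemma~\ref{l:units}. We replace almost all of its units by pool disks, in order of increasing level. The \emph{zone} of a level-$j$ unit $U$ is the set of points at distance at most $s_{j-1}/10$ from $U$. The replacement of $U$ will lie in its zone.

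\paragraph{Distances.}
A disk of $U$ of level below $j$ lies within $3\theta s_{j-1}$ of the larger disk. So the zone lies within $s_{j-1}/5$ of the level-$j$ disks of $U$, and inside the home of $U$. By (i), these disks have distance more than $4s_{j-1}$ from all disks of level at least $j$ in other units. In particular, units of equal level have disjoint zones.

Let $D$ be a level-$i$ disk of some unit, and let $U$ be a unit of level $j<i$. Let $k(U)$ be the lowest level of a cell that holds $U$ and is pressed by $D$. If there is no such cell, put $k(U)=i$. Then
\begin{equation}\label{e:far}
\dist(y,D)\ge s_{k(U)-1}\qquad\text{for all $y$ in the zone of $U$.}
\end{equation}
If $k(U)=j$, this follows from the previous paragraph. Otherwise $y$ lies in a cell of level $k(U)-1$ on which $D$ does not press.

Call a level-$i$ unit \emph{hard} if it is a single disk that presses on a cell of level at most $i-2$ holding a unit. Call it \emph{easy} otherwise. By~\eqref{e:far} and (ii), an easy unit of level $i$ has distance at least $s_{i-2}$ from the zones of all lower units. Lemma~\ref{l:replace}(a) gives it a replacement within $O(\zeta s_i)\le s_{i-2}/10$. This replacement lies in its zone and misses all lower zones.

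\paragraph{Anchors.}
Let $D$ be hard. Let $P$ be the lowest cell that is pressed by $D$ and holds a unit, and let $\ell\le i-2$ be its level. The \emph{near} units of $D$ are those held by the parent of $P$. They have $k(U)\in\{\ell,\ell+1\}$, and all other lower units have $k(U)\ge\ell+2$.

Choose a point of $\Pi_0$ in the larger disk of each near unit. Let $\Sigma$ be the set of these points, and $w_0=\diam\Sigma$. At most one near unit has a disk of radius above $w_0/\theta$, since the larger disks of two such units would be close. If it exists, we call it the \emph{anchor} of $D$.

Anchors have lower levels, so the anchor pointers form a forest. Group the units by their depth in this forest modulo $q$, and discard the group with the fewest disks. This loses at most a $1/q$ fraction of the disks. The \emph{rank} of a surviving unit is the number of anchor pointers that can be followed from it through surviving units, which is less than $q$. We show that a surviving unit of rank $t$ has a replacement by round $t+1$ that misses the replacements of all lower units. We have already done so for easy units.

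\paragraph{Replacing a hard disk.}
Let $D$ be a surviving hard disk of rank $t$. Let $F$ be the union of $\Sigma$ and the replacements of the surviving near units. Put $w=\diam F$, and let $y_0\in F$ be nearest to $D$. The set $F$ lies in the parent of $P$ and has a point in $P$. With~\eqref{e:far} this gives
\[
w\le2Ks_\ell,\qquad s_\ell/K\le\dist(y_0,D)\le3s_\ell .
\]
Put $\mu=1/(4K^2)$. We claim that round $t+1$ has a net point $x$ with
\begin{equation}\label{e:x}
|x-y_0|\le w,\qquad 0<\dist(x,D)\le\dist(y_0,D)-\mu w/2 .
\end{equation}
If $w=0$, take $x=y_0\in\Pi_0$.

Otherwise, let $\Gamma$ consist of $\Sigma$ and, if $D$ has a surviving anchor, the leftmost and rightmost points of the disks that replace it. By induction, $\Gamma$ is contained in the set $\Pi$ of round $t+1$. The replacement of every other near unit lies within $6w_0/\theta$ of $\Sigma$. So $w'=\diam\Gamma$ satisfies $\theta w/13\le w'\le w$.

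Move $y_0$ straight toward $D$ by $\mu w\le s_\ell/(2K)$. The resulting point has distance at most $2w\le w'/\zeta$ from every point of $\Gamma$. Hence some net point $x$ has distance at most $\zeta w'\le\mu w/4$ from it. This $x$ satisfies~\eqref{e:x}.

Let $D^*$ be the disk given by Lemma~\ref{l:replace}(b) for $x$ and $D$. It lies within $3s_{i-2}+9\zeta r_D\le s_{i-1}/10$ of $D$, and so in the zone of $D$. Let $y$ be a point of the replacement of a lower unit $U$. We check that $y\notin D^*$.
\begin{itemize}
\item If $U$ is near, then $y\in F$ and $w>0$. We have $|y-x|\le2w$ and $\dist(y,D)\ge\dist(x,D)+\mu w/2$. Since $6\zeta<\mu/2$, the point $y$ violates~\eqref{e:cone}.
\item If $\ell+2\le k=k(U)<i$, then $y$ and $y_0$ lie in the same level-$k$ cell, because the cells pressed by $D$ form a chain. So $|y-x|\le4s_k$, and the bound on $\dist(y,D)$ in~\eqref{e:cone} is at most $3s_\ell+12\zeta s_k<s_{k-1}$. By~\eqref{e:far}, $y$ violates it.
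\item If $k(U)=i$, then by~\eqref{e:far} the point $y$ is outside the zone of $D$.
\end{itemize}

Thus all replacements are pairwise disjoint. They contain at least $(1-1/q)|J|/4$ disks.
\end{proof}

\paragraph{Putting everything together.}
We use a static result of Bhore and Chan~\cite{BC25a}, from their treatment of vertex cover for disks. For fixed $\epsilon'>0$ and $m$ disks, an independent set that is at most $\epsilon'm$ smaller than a maximum one can be computed deterministically in time $\tilde O(m)$.

The pool has $O(\OPT)$ disks, so for a small enough constant $\epsilon'$ this error is at most $\epsilon\OPT$. By Lemma~\ref{l:pool} we obtain a $(1/4-O(\epsilon))$-DISQS with running time $O(\lambda^{c'})$, where $c'$ is an absolute constant. Lemma~\ref{l:deam}, the two choices of $\lambda$ in Lemma~\ref{l:cut}, and a rescaling of $\epsilon$ and $\delta$ prove Theorem~\ref{t:main}.\qed

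\end{document}
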